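\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Spectra of frequently hypercyclic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-empty compact set $K\subset\CC$ is the spectrum of a frequently hypercyclic operator on $\ell_2$ if and only if every connected component of $K$ contains an accumulation point of the intersection of $K$ with the unit circle. The same sets are the spectra of the upper frequently hypercyclic operators. This answers both parts of a question of Shkarin. More generally, the condition is necessary for reiteratively hypercyclic operators on any complex Banach space, and it is sufficient on any complex Banach space with an unconditional basis.
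\end{abstract}

\maketitle

A basic problem in linear dynamics is to understand how the behaviour of the orbits of an operator $T$ restricts its spectrum $\sigma(T)$. Throughout this paper, Banach spaces are complex and non-zero, operators are bounded and linear, and $\TT$ denotes the unit circle.

For \textit{hypercyclic} operators, that is, for operators with a dense orbit, the restrictions are known. Kitai proved that every component of the spectrum meets $\TT$, and Shkarin \cite{Sh09} deduced from work of Herrero and Wang that a non-empty compact set $K$ is the spectrum of a hypercyclic operator on $\ell_2$ precisely when $K\cup\TT$ is connected.

Our subject is the corresponding problem for orbits that visit every open set often. Following Bayart and Grivaux \cite{BaGr}, an operator $T$ on a Banach space $X$ is \textit{frequently hypercyclic} if, for some $x\in X$, each of the return sets
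$$
A=\{n\in\NN_0:T^nx\in U\},\quad U\subset X\text{ open and non-empty},
$$
has positive lower density, which means that
$$
\liminf_{N\to\infty}\frac{\card(A\cap[0,N])}{N+1}>0.
$$
With the upper limit in place of the lower limit one obtains the \textit{upper frequently hypercyclic} operators \cite{Sh09}. If one only requires that the \textit{upper Banach density}
$$
\lim_{N\to\infty}\sup_{m\geq0}\frac{\card(A\cap[m,m+N])}{N+1}
$$
be positive, one obtains the still larger class of \textit{reiteratively hypercyclic} operators \cite{BMPP16}. Background on linear dynamics can be found in \cite{BaMa} and \cite{GrPe11}.

Shkarin \cite{Sh09} discovered that the spectrum of an upper frequently hypercyclic operator has no isolated points. He then asked which compact sets are the spectra of frequently hypercyclic operators on $\ell_2$, and which are the spectra of upper frequently hypercyclic ones \cite[Question 4]{Sh09}. Cardeccia and Muro \cite{CaMu} extended his theorem to reiteratively hypercyclic operators. Beise \cite{Be14} excluded, for frequently hypercyclic operators, spectra that lie in the closed unit disc and meet $\TT$ in a finite set, under additional conditions such as that this set has at most two points or consists of roots of unity. In the positive direction, Grivaux \cite{Gr11} derived frequent hypercyclicity from a suitable uncountable supply of unimodular eigenvalues, and Grivaux, Matheron and Menet \cite{GMM} found frequently hypercyclic operators on $\ell_2$ with only countably many unimodular eigenvalues. Examples with none at all were recently obtained by Zhao \cite{Zh26}, building on work of Steenbeck. We know of no earlier example, however, in which the whole set $\sigma(T)\cap\TT$ is countable.

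We will show that both of Shkarin's questions have the same answer. The sets in question are the non-empty compact sets $K\subset\CC$ such that
\begin{equation}\label{cond}
\text{every component of $K$ contains an accumulation point of $K\cap\TT$.}\tag{S}
\end{equation}

Our approach comes from an idea that Falc\'o and Grosse-Erdmann \cite[Lemma 1.1 and Proposition 1.2]{FaGE} used to rule out frequently hypercyclic algebras for the multiples of the backward shift. A density assumption bounds the ratios $n_{k+1}/n_k$ of consecutive return times, so that an estimate at the return times yields an exponential estimate at all times in between. We exploit this in two ways. Where the ratios tend to $1$, orbits grow subexponentially, and they only see the part of the spectrum that lies on $\TT$. On the other hand, positive lower density allows the ratios to be merely bounded, which leaves room for orbits that change very slowly.

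In Section \ref{s-nec} we use the first observation to prove that the spectrum of any reiteratively hypercyclic operator satisfies \eqref{cond}. In particular it meets $\TT$ in an infinite set, which removes all the additional hypotheses from Beise's theorem.

In Section \ref{s-crit} the second observation leads to a criterion for frequent hypercyclicity. It asks for a spanning set of unimodular eigenvectors that carry Jordan chains of moderate growth, and it imposes no condition on the location of the eigenvalues in $\TT$.

In Section \ref{s-suf} we construct, for any set $K$ with \eqref{cond}, an operator with spectrum $K$ that satisfies this criterion. It is a compact perturbation of a diagonal operator, and it can be defined on any Banach space with an unconditional basis. The resulting characterization is Theorem \ref{thm:main}.

\section{Gaps between return times and the unimodular spectrum}\label{s-nec}

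A \textit{two-sided orbit} of an operator $T$ is a sequence $(y_k)_{k\in\ZZ}$ with $Ty_k=y_{k+1}$ for all $k$. We say that a set $B\subset\ZZ$ has \textit{positive two-sided density} if both $\frac1N\card(B\cap[1,N])$ and $\frac1N\card(B\cap[-N,-1])$ converge to positive limits. Here is the form in which we need the gap argument of \cite{FaGE}.

\begin{lemma}\label{lem:gap}
If a two-sided orbit $(y_k)_{k\in\ZZ}$ of an operator $T$ is bounded on a set $B$ of positive two-sided density, then
\begin{equation}\label{eq:subexp}
\limsup_{|k|\to\infty}\|y_k\|^{1/|k|}\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Write $B$ as an increasing sequence $(n_j)_{j\in\ZZ}$. Then $n_j/j$ has a finite positive limit as $j\to\infty$, and also as $j\to-\infty$. Hence $n_{j+1}/n_j\to1$ as $|j|\to\infty$. For $n_j\leq k<n_{j+1}$ we therefore have $k-n_j=o(|k|)$, while
$$
\|y_k\|\leq\max(1,\|T\|)^{k-n_j}\sup_{n\in B}\|y_n\|.
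$$
This gives \eqref{eq:subexp}.
\end{proof}

An entire function $f$ is of \textit{exponential type zero} if $f(w)=O(e^{\varepsilon|w|})$ for every $\varepsilon>0$. We will use two classical facts about such a function. By Jensen's formula, it has only $o(R)$ zeros in the disc $|w|\leq R$, unless it vanishes identically. By Hadamard's factorization theorem, it is constant if it has no zeros. The next lemma is a variant of Wigert's classical description of power series with a single singularity.

\begin{lemma}\label{lem:wigert}
Let $T$ be an operator on a Banach space $Y$ such that $\sigma(T)\cap\TT$ consists of $r\geq0$ distinct points $\lambda_1,\ldots,\lambda_r$. Then there are polynomials $q_{s,m}$, $1\leq s\leq r$, $m\geq1$, with the following property. For any two-sided orbit $(y_k)_k$ that satisfies \eqref{eq:subexp} and any $y^*\in Y^*$, there are entire functions $f_1,\ldots,f_r$ of exponential type zero such that, for all $k\in\ZZ$,
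\begin{equation}\label{eq:split}
y^*(y_k)=\sum_{s=1}^r\lambda_s^kf_s(k)\quad\text{and}\quad\lambda_s^kf_s(k)=\lim_{m\to\infty}y^*\big(q_{s,m}(T)y_k\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $0<\rho_0<1$ so that the closed discs of radius $\rho_0$ around the points $\lambda_s$ are pairwise disjoint. By Runge's theorem there are polynomials $q_{s,m}$ that converge uniformly, as $m\to\infty$, to $1$ on the $s$th disc and to $0$ on the other discs.

By \eqref{eq:subexp}, the formulas
$$
G(z)=\sum_{k\geq0}\frac{y_k}{z^{k+1}}\quad(|z|>1),\qquad G(z)=-\sum_{k<0}z^{-k-1}y_k\quad(|z|<1)
$$
define a holomorphic function on $\CC\setminus\TT$. Both series telescope to give $(z-T)G(z)=y_0$. Thus $G(z)=(z-T)^{-1}y_0$ outside $\sigma(T)\cup\TT$, and $G$ extends holomorphically to $\CC\setminus\{\lambda_1,\ldots,\lambda_r\}$. Let $0<\rho\leq\rho_0$. Termwise integration and Cauchy's theorem yield, for all $k\in\ZZ$,
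\begin{equation}\label{eq:res}
\begin{split}
y_k&=\frac1{2\pi i}\Big(\int_{|z|=2}-\int_{|z|=1/2}\Big)z^kG(z)\,dz\\
&=\sum_{s=1}^r\frac1{2\pi i}\int_{|z-\lambda_s|=\rho}z^kG(z)\,dz.
\end{split}
\end{equation}
Using the principal branch of the power, we set
$$
f_s(w)=\frac1{2\pi i}\int_{|z-\lambda_s|=\rho}(z/\lambda_s)^w\,y^*(G(z))\,dz,\quad w\in\CC.
$$
This entire function does not depend on $\rho$, and it is $O((1-\rho)^{-|w|})$. So it is of exponential type zero, and \eqref{eq:res} gives the first identity in \eqref{eq:split}. By linearity, \eqref{eq:res} remains true if we replace $y_k$ by $q(T)y_k$ and $z^k$ by $q(z)z^k$, where $q$ is a polynomial. Taking $q=q_{s,m}$ and letting $m\to\infty$ we obtain the second identity.
\end{proof}

The return sets of a given orbit need not have a density, so Lemma \ref{lem:gap} cannot be applied directly. We therefore pass to limits of far-out pieces of the orbit by means of Furstenberg's correspondence principle; related uses of invariant measures appear in \cite{GrMa14} and \cite{GrLM}. The device of counting sign changes against Jensen's formula is due to Shkarin \cite{Sh09}.

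\begin{proposition}\label{prop:finite}
Let $T$ be an operator on a Banach space $X$ such that $\sigma(T)\cap\TT$ consists of $r\geq0$ distinct points $\lambda_1,\ldots,\lambda_r$, and let $p(z)=\prod_{s=1}^r(z-\lambda_s)$. Then, for any $x\in X$, $x^*\in X^*$ and $R>0$, the set
$$
A=\big\{n\in\NN_0:\|T^nx\|\leq R\text{ and }|x^*(p(T)T^nx)|\geq1\big\}
$$
has upper Banach density zero.
\end{proposition}

\begin{proof}
Suppose not. Then there are intervals $I_j$ of $\NN_0$ with $\card I_j\to\infty$ such that $\card(A\cap I_j)/\card I_j\to d>0$. After deleting an initial part of relative size $o(1)$ from each of them we may assume that $\min I_j\to\infty$.

Let $\widehat\CC$ be the Riemann sphere, and let $S$ be the left shift on the compact metrizable space $(\{0,1\}\times\widehat\CC)^\ZZ$, whose points we write as $\omega=(\beta_k,a_k)_{k\in\ZZ}$. Let $\omega_0$ be the point with entries $(\mathbf 1_A(k),x^*(T^kx))$ for $k\geq0$ and $(0,0)$ for $k<0$. The set
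$$
\Omega=\bigcap_{m\geq0}\overline{\{S^n\omega_0:n\geq m\}}
$$
is compact, and $S\Omega=\Omega$. Any weak$^*$ limit point of the measures $(\card I_j)^{-1}\sum_{n\in I_j}\delta_{S^n\omega_0}$ is an $S$-invariant probability measure that is carried by $\Omega$ and gives mass $d$ to the clopen set $\{\beta_0=1\}$. By the ergodic decomposition theorem there is an ergodic $S$-invariant probability measure $\mathbb P$ on $\Omega$ with
\begin{equation}\label{eq:positive}
\mathbb P(\beta_0=1)>0.
\end{equation}
Let $\Omega_0$ be the Borel set of those $\omega\in\Omega$ for which $B(\omega)=\{k:\beta_k=1\}$ has positive two-sided density. Then $S\Omega_0=\Omega_0$, and Birkhoff's ergodic theorem for $S$ and $S^{-1}$ shows that $\mathbb P(\Omega_0)=1$.

Fix $\omega\in\Omega_0$, and choose $n_j\to\infty$ with $S^{n_j}\omega_0\to\omega$. If $k\in B(\omega)$, then $n_j+k\in A$ and hence $\|T^{n_j+k}x\|\leq R$ for all large $j$. Since $B(\omega)$ is not bounded below, it follows that for every $k\in\ZZ$ the sequence $(T^{n_j+k}x)_j$, which is defined for large $j$, is bounded. Let $y_k\in X^{**}$ be its weak$^*$ limit along a fixed free ultrafilter. Then
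$$
T^{**}y_k=y_{k+1},\quad y_k(x^*)=a_k\quad(k\in\ZZ),\qquad\|y_k\|\leq R\quad(k\in B(\omega)).
$$
In particular all the $a_k$ are finite. For a polynomial $q(z)=\sum_l\alpha_lz^l$ we may therefore put $q[\omega]=\sum_l\alpha_la_l$. Since $p[\omega]=\lim_jx^*(p(T)T^{n_j}x)$, the definition of $A$ gives
\begin{equation}\label{eq:large}
|p[\omega]|\geq1\quad\text{for all }\omega\in\Omega_0\text{ with }\beta_0=1.
\end{equation}

As $\sigma(T^{**})=\sigma(T)$, we can apply Lemmas \ref{lem:gap} and \ref{lem:wigert} to $T^{**}$. For each $\omega\in\Omega_0$ we obtain entire functions $f_{s,\omega}$ of exponential type zero with
$$
a_k=\sum_{s=1}^r\lambda_s^kf_{s,\omega}(k)\quad\text{and}\quad\lambda_s^kf_{s,\omega}(k)=\lim_{m\to\infty}q_{s,m}[S^k\omega],\quad k\in\ZZ,
$$
where the polynomials $q_{s,m}$ do not depend on $\omega$. Fix $s$. Then $h(\omega)=\lim_m|q_{s,m}[\omega]|^2$ is a Borel function on $\Omega_0$. The entire function
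$$
g_\omega(w)=f_{s,\omega}(w)\overline{f_{s,\omega}(\overline w)}
$$
is of exponential type zero and real on the real axis, and it satisfies $g_\omega(k)=h(S^k\omega)$ for $k\in\ZZ$.

We claim that $h\circ S=h$ almost everywhere. Otherwise there is a rational number $t$ such that $(h-t)(h\circ S-t)<0$ on a set of positive measure. By the ergodic theorem there is then some $\omega\in\Omega_0$ such that
$$
(g_\omega(k)-t)(g_\omega(k+1)-t)<0
$$
for all $k$ in a subset of $\NN$ of positive density. The function $g_\omega-t$ is not identically zero, and it has a zero in each of the corresponding intervals $(k,k+1)$. This is impossible for a function of exponential type zero, which proves the claim.

Hence, for almost every $\omega$, the function $g_\omega$ is constant on $\ZZ$, and therefore on $\CC$. Consequently $f_{s,\omega}$ either vanishes identically or has no zeros, and in both cases it is constant. This holds for each $s$. Thus, almost surely, $(a_k)_k$ is a linear combination of the sequences $(\lambda_s^k)_k$, so that $p[\omega]=0$. This contradicts \eqref{eq:positive} and \eqref{eq:large}.
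\end{proof}

To pass to the components of the spectrum we use an elementary fact.

\begin{lemma}\label{lem:clopen}
Let $K\subset\CC$ be compact and $E\subset K$. If every non-empty relatively clopen subset of $K$ contains infinitely many points of $E$, then every component of $K$ contains an accumulation point of $E$.
\end{lemma}

\begin{proof}
A component of $K$ is the intersection of the relatively clopen sets that contain it. This family is stable under finite intersections, and each of its members meets the compact set of accumulation points of $E$. Hence so does its intersection.
\end{proof}

\begin{corollary}\label{cor:nec}
The spectrum of a reiteratively hypercyclic operator on a Banach space satisfies \eqref{cond}.
\end{corollary}

\begin{proof}
Let $x$ be a reiteratively hypercyclic vector for $T$, and let $L$ be a non-empty relatively clopen subset of $\sigma(T)$. Let $P$ be the corresponding Riesz projection, $Y\neq\{0\}$ its range, and $T_L$ the restriction of $T$ to $Y$. Then $\sigma(T_L)=L$, and $Px$ is reiteratively hypercyclic for $T_L$.

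Assume that $L\cap\TT$ is finite, and let $p$ be the polynomial that Proposition \ref{prop:finite} associates with $T_L$. We have $p(T_L)\neq0$. Indeed, otherwise the dense orbit of $Px$ would span a finite-dimensional space, and no non-zero finite-dimensional space supports a hypercyclic operator. So there is some $y^*\in Y^*$ for which the open set
$$
\{y\in Y:\|y\|<1\text{ and }|y^*(p(T_L)y)|>1\}
$$
is non-empty. By Proposition \ref{prop:finite}, the times at which the orbit of $Px$ visits this set have upper Banach density zero, a contradiction. Thus $L\cap\TT$ is infinite, and Lemma \ref{lem:clopen} applies.
\end{proof}

\begin{remark}
For example, neither the segment $[0,2]$, nor the disc $|z-2|\leq1$, nor any circle other than $\TT$ is the spectrum of a frequently hypercyclic operator.
\end{remark}

\section{Jordan chains and frequent hypercyclicity}\label{s-crit}

Condition \eqref{cond} allows $K\cap\TT$ to be a single sequence that converges as fast as we please. We therefore need a way of proving frequent hypercyclicity that is insensitive to the size of this set. It is not enough that the operator is hypercyclic and that its unimodular eigenvectors span a dense subspace, as was shown by Menet \cite{Me17}.

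Let $T$ be an operator on a Banach space $X$. We call a vector $v\neq0$ an \textit{admissible eigenvector} if there are $\lambda\in\TT$ and vectors $v_0=v,v_1,v_2,\ldots$ in $X$ such that
\begin{equation}\label{eq:chain}
Tv_0=\lambda v_0,\quad(T-\lambda)v_j=v_{j-1}\ \ (j\geq1),\quad\text{and}\quad\|v_j\|^{1/j}=o(j).
\end{equation}
Jordan chains at unimodular eigenvalues were used by Grivaux and Shkarin to obtain topological mixing, see \cite[Chapter 2]{BaMa}. Here the chain will serve to switch the eigenvector $v$ on and off once in every dyadic interval of time. For $J\subset(1,2)$ we write
$$
J^*=\bigcup_{k\in\ZZ}2^kJ.
$$
Return sets that live on such geometrically spaced intervals also occur in \cite{BaRu15}. We begin by constructing the switching functions.

\begin{lemma}\label{lem:switch}
Let $J\subset(1,2)$ be an open interval, $a\in J$ and $\eta>0$. Then there are a continuous function $g$ on $(0,\infty)$ with $g(2t)=g(t)$ and $g(a)=1$, a constant $C>0$, and $C^\infty$-functions $c_N$ on $[0,\infty)$, $N\geq1$, such that
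\begin{enumerate}[label={\rm(\roman*)}]
\item $c_N(t)-g(t)\to0$ as $t\to\infty$;
\item $|c_N(t)|\leq\eta$ for $t\in[0,\infty)\setminus J^*$;
\item $|c_N^{(j)}(t)|\leq2^{-N}(C/j)^j$ for $t\geq0$ and $j\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\psi_0(z)=z^{-1}\sin^4\sqrt z$ is entire, and $0\leq\psi_0(t)\leq\min(t,1/t)$ for $t>0$. It attains its maximum on $[0,\infty)$ at a single point $t_0>0$. Indeed, the function $u^{-1}\sin^2u$ has exactly one critical point in $(0,\pi)$, because $u\cot u$ decreases strictly from $1$ to $-\infty$ there, and its values for $u\geq\pi$ are smaller than its value at $\pi/2$.

Let $\psi(z)=\psi_0(t_0z/a)/\psi_0(t_0)$. Then $\psi(a)=1$, $0\leq\psi\leq1$ on $[0,\infty)$, and $\psi(t)\leq C_0\min(t,1/t)$ for some constant $C_0$. Moreover,
$$
\theta=\sup_{t\in[0,\infty)\setminus J}\psi(t)<1\quad\text{and}\quad\Sigma=\sup_{t\geq0}\sum_{k\in\ZZ}\psi(2^{-k}t)<\infty.
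$$
Choose $m\geq1$ with $\theta^{m-1}\Sigma\leq\eta$, put $\Psi=\psi^m$ and $\gamma=\sum_{k\in\ZZ}\Psi(2^{-k}a)\geq1$, and define
$$
g(t)=\frac1\gamma\sum_{k\in\ZZ}\Psi(2^{-k}t),\qquad c_N(t)=\frac1\gamma\sum_{k>N}\Psi(2^{-k}t).
$$
The first series converges locally uniformly on $(0,\infty)$, and $g$ has the stated properties. We have $0\leq g(t)-c_N(t)\leq C_02^{N+1}/t$, which gives (i). If $t\notin J^*$, then none of the points $2^{-k}t$ lies in $J$, so that $0\leq c_N(t)\leq\theta^{m-1}\Sigma$. This gives (ii).

Since $|\sin u|\leq e^{|\operatorname{Im}u|}$, there is a constant $C_1\geq1$ such that $|\Psi(z)|\leq C_1e^{C_1|\operatorname{Im}\sqrt z|}$ on $\CC$. If $t\geq0$ and $|z-t|=j^2$, then
$$
|\operatorname{Im}\sqrt z|^2=\tfrac12(|z|-\operatorname{Re}z)\leq j^2.
$$
With $C=C_1e^{C_1}$, Cauchy's estimates now show that
$$
|\Psi^{(j)}(t)|\leq j!\,C_1e^{C_1j}j^{-2j}\leq(C/j)^j,\quad t\geq0,\ j\geq1.
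$$
Hence the series for $c_N$ may be differentiated term by term, and (iii) follows from $\sum_{k>N}2^{-kj}\leq2^{-N}$.
\end{proof}

\begin{lemma}\label{lem:orbit}
Let $v$ be an admissible eigenvector of $T$ with eigenvalue $\lambda$. Let $J\subset(1,2)$ be an open interval, $a\in J$ and $\varepsilon>0$. Then there are a vector $x\in X$ and a continuous function $g$ on $(0,\infty)$ with $g(2t)=g(t)$ and $g(a)=1$ such that
$$
T^nx-g(n)\lambda^nv\to0\quad\text{as }n\to\infty
$$
and $\|T^nx\|<\varepsilon$ for all $n\in\NN_0\setminus J^*$.
\end{lemma}

\begin{proof}
Take $(v_j)_j$ as in \eqref{eq:chain} and replace $v_j$ by $\lambda^jv_j$. The norms do not change, and now $Tv_j=\lambda(v_j+v_{j-1})$ for $j\geq0$, where $v_{-1}=0$. We apply Lemma \ref{lem:switch} with some $\eta$ such that $\eta\|v\|<\varepsilon/2$. By the root test,
$$
M=\sum_{j\geq1}(C/j)^j\|v_j\|<\infty.
$$
Choose $N$ with $2^{-N}M<\varepsilon/2$ and write $c=c_N$. Let $\Delta c(n)=c(n+1)-c(n)$. The iterated difference $\Delta^jc(n)$ is an average of $c^{(j)}$ over $[n,n+j]$, so that
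\begin{equation}\label{eq:diff}
|\Delta^jc(n)|\leq2^{-N}(C/j)^j,\quad n\geq0,\ j\geq1.
\end{equation}
Hence the series
$$
\xi_n=\sum_{j\geq0}\Delta^jc(n)\,v_j,\quad n\geq0,
$$
converge absolutely, and $\|\xi_n-c(n)v\|<\varepsilon/2$. Moreover,
$$
T\xi_n=\lambda\sum_{j\geq0}\big(\Delta^jc(n)+\Delta^{j+1}c(n)\big)v_j=\lambda\xi_{n+1}.
$$
Thus $x=\xi_0$ satisfies $T^nx=\lambda^n\xi_n$, and part (ii) of Lemma \ref{lem:switch} shows that $\|T^nx\|<\varepsilon$ for $n\notin J^*$.

The function $s\mapsto g(2^s)$ is continuous and periodic, hence uniformly continuous. Therefore $g(n+1)-g(n)\to0$. By part (i) of Lemma \ref{lem:switch} we get $\Delta c(n)\to0$, and so $\Delta^jc(n)\to0$ for each $j\geq1$. In view of \eqref{eq:diff}, dominated convergence gives $\xi_n-c(n)v\to0$. Since $c(n)-g(n)\to0$, the lemma follows.
\end{proof}

We now add up such vectors, using a different interval $J$ for each target. The vectors chosen at earlier steps are not negligible on the later intervals. But their effect there is asymptotically known, and so we can compensate for it.

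\begin{theorem}\label{thm:crit}
Let $T$ be an operator on a separable Banach space $X$. If the admissible eigenvectors of $T$ span a dense subspace, then $T$ is frequently hypercyclic.
\end{theorem}

\begin{proof}
Let $V$ be this subspace, and let $(z_l)_{l\geq1}$ be a sequence in $V$ that is dense in $X$ and in which every term is repeated infinitely often. Choose pairwise disjoint open intervals $J_l\subset(1,2)$ and points $a_l\in J_l$. The sets $J_l^*$ are then pairwise disjoint. By a \textit{profile} we mean a function $G:(0,\infty)\to V$ of the form
\begin{equation}\label{eq:profile}
G(t)=\sum_{s=1}^rg_s(t)w_s,
\end{equation}
where the $w_s$ are admissible eigenvectors and the $g_s$ are continuous functions with $g_s(2t)=g_s(t)$.

We construct inductively vectors $x_l\in X$ and profiles $G_l$, $l\geq1$, such that
\begin{gather}
(G_1+\cdots+G_l)(a_l)=z_l,\label{eq:c1}\\
T^nx_l-T^nG_l(n)\to0\quad\text{as }n\to\infty,\label{eq:c2}\\
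\|T^nx_l\|\leq2^{-l}\quad\text{for }n\in\NN_0\setminus J_l^*.\label{eq:c3}
\end{gather}
Non-zero multiples of admissible eigenvectors are admissible. Hence, at step $l$, the vector $z_l-(G_1+\cdots+G_{l-1})(a_l)\in V$ is a finite, possibly empty, sum of admissible eigenvectors. We apply Lemma \ref{lem:orbit} to each summand, with $J_l$, $a_l$ and a sufficiently small $\varepsilon$, and we obtain $x_l$ and $G_l$ by adding the results.

Since $0\notin J_l^*$, it follows from \eqref{eq:c3} that the series $x=\sum_{l\geq1}x_l$ converges. We show that $x$ is frequently hypercyclic.

Fix $l$, write $G=G_1+\cdots+G_l$ in the form \eqref{eq:profile}, and let $\lambda_s$ be the eigenvalue of $w_s$. By \eqref{eq:c1} there are an open interval $I$ with $a_l\in I\subset J_l$ and some $\delta>0$ such that
\begin{equation}\label{eq:near}
\Big\|\sum_{s=1}^rg_s(t)\zeta_sw_s-z_l\Big\|<2^{-l}
\end{equation}
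whenever $t\in I$ and $|\zeta_s-1|<\delta$ for all $s$. The same is then true for $t\in I^*$. Since rotations of the torus $\TT^r$ are uniformly recurrent, the set
$$
W=\{n\in\NN_0:|\lambda_s^n-1|<\delta\text{ for }1\leq s\leq r\}
$$
has bounded gaps; say it meets every interval $[t,t+d)$, $t\geq0$. Let $A_l=W\cap I^*$. If $2^{k+1}\leq N<2^{k+2}$, then $2^kI\subset[0,N]$, so that
$$
\card(A_l\cap[0,N])\geq\frac{2^k|I|}{d}-2\geq\frac{|I|}{4d}N-2,
$$
where $|I|$ is the length of $I$. Thus $A_l$ has positive lower density.

Let $n\in A_l$. Then $n\notin J_{l'}^*$ for $l'>l$, and \eqref{eq:c3} and \eqref{eq:near} imply that
\begin{align*}
\|T^nx-z_l\|&\leq\sum_{l'\leq l}\|T^nx_{l'}-T^nG_{l'}(n)\|+\|T^nG(n)-z_l\|+\sum_{l'>l}\|T^nx_{l'}\|\\
&\leq\sum_{l'\leq l}\|T^nx_{l'}-T^nG_{l'}(n)\|+2\cdot2^{-l}.
\end{align*}
By \eqref{eq:c2}, this is less than $3\cdot2^{-l}$ for all but finitely many $n\in A_l$. Every non-empty open set contains the ball of radius $3\cdot2^{-l}$ around $z_l$ for some $l$. Hence $x$ is frequently hypercyclic.
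\end{proof}

\section{The necessary condition is also sufficient}\label{s-suf}

It remains to find an operator with a prescribed spectrum $K$ whose admissible eigenvectors span the space. The difficulty is that an eigenvector for a point of $K$ far from $\TT$ has to be approximated by combinations of unimodular eigenvectors, and that this must not enlarge the spectrum. We achieve it by travelling in small steps through a component of $K$, in the manner of the pole-pushing proof of Runge's theorem.

\begin{lemma}\label{lem:newton}
Let $K\subset\CC$ be compact, and let $E\subset K$ be such that every component of $K$ contains an accumulation point of $E$. Let $\mu_0\in K$ and $\varepsilon>0$. Then there are points $\mu_1,\ldots,\mu_N\in K$, a set $\Lambda\subset E\cap\{\mu_1,\ldots,\mu_N\}$ and numbers $c_\lambda\in\CC$, $\lambda\in\Lambda$, such that
\begin{equation}\label{eq:newton}
\sum_{\lambda\in\Lambda}c_\lambda=1\quad\text{and}\quad\sum_{n=1}^N\Big|\sum_{\lambda\in\Lambda}c_\lambda P_n(\lambda)\Big|<\varepsilon,
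\end{equation}
where $P_n(z)=\varepsilon^{-n}\prod_{k=0}^{n-1}(z-\mu_k)$ for $0\leq n\leq N+1$.
\end{lemma}

\begin{proof}
Let us call a point $\nu\in K$ \textit{accessible} if there are $N\geq0$, points $\mu_1,\ldots,\mu_N\in K$ and a linear functional on $\CC[z]$ of the form $\varphi(f)=\sum_{j=0}^db_jf^{(j)}(\nu)$ such that
\begin{equation}\label{eq:access}
\varphi(1)=1,\quad\sum_{n=1}^N|\varphi(P_n)|<\varepsilon,\quad\varphi(P_{N+1}f)=0\text{ for all }f\in\CC[z].
\end{equation}
The point $\mu_0$ is accessible, with $N=0$ and $\varphi(f)=f(\mu_0)$.

Suppose that $\nu$ is accessible, with data as above, and let $\nu'\in K$ with $|\nu'-\nu|<\varepsilon/2$. We show that $\nu'$ is accessible. For an integer $L>N$ we put
$$
\mu_{N+1}=\cdots=\mu_{N+L}=\nu'\quad\text{and}\quad\widetilde\varphi(f)=\varphi(\tau f),
$$
where $\tau f$ is the remainder of $f$ on division by $\prod_{k=N+1}^{N+L}(z-\mu_k)$. In other words, $\tau f$ is the Taylor polynomial of order $L-1$ of $f$ at $\nu'$. So $\widetilde\varphi$ is a linear combination of derivatives at $\nu'$, it satisfies $\widetilde\varphi(1)=1$, and it vanishes on the multiples of $P_{N+L+1}$.

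For $n<L$ we have $\widetilde\varphi(P_n)=\varphi(P_n)$, and this is zero if in addition $n>N$. There remain the $N+1$ indices $n$ with $L\leq n\leq N+L$. Write $Q_m(z)=\varepsilon^{-m}(z-\nu')^m$ and $P_{N+1}=\sum_{j=0}^{N+1}\alpha_jQ_j$; the $\alpha_j$ do not depend on $L$. For these indices,
$$
P_n=\sum_{j=0}^{N+1}\alpha_jQ_{j+n-N-1},
$$
and $\tau P_n$ is obtained by deleting the terms of degree at least $L$. Therefore
$$
|\widetilde\varphi(P_n)|\leq\Big(\sum_{j=0}^{N+1}|\alpha_j|\Big)\sup_{m\geq L-N-1}|\varphi(Q_m)|.
$$
Since $|\nu-\nu'|<\varepsilon/2$ we have $\varphi(Q_m)=O(m^d2^{-m})$, so the right-hand side tends to $0$ as $L\to\infty$. For large $L$ it follows that
\begin{equation}\label{eq:access2}
\sum_{n=1}^{N+L}|\widetilde\varphi(P_n)|<\varepsilon.
\end{equation}
Thus \eqref{eq:access} holds for $N+L$ and $\widetilde\varphi$, and $\nu'$ is accessible.

Any two points of a connected set can be joined, within that set, by a finite chain with steps of length less than $\varepsilon/2$. By hypothesis, some accumulation point $\nu$ of $E$ is therefore accessible. We carry out the above step once more, with $\nu'=\nu$, and we fix $L$ so that \eqref{eq:access2} holds. The coefficients of the polynomials $P_n$ and of their remainders $\tau P_n$ depend continuously on $\mu_{N+1},\ldots,\mu_{N+L}$. Hence \eqref{eq:access2} remains true when we replace these $L$ points by distinct points of $E$ that are close enough to $\nu$. Let $\Lambda$ be the set of the new points. Now $\tau f$ is the Lagrange interpolation polynomial of $f$ on $\Lambda$, so that $\widetilde\varphi(f)=\sum_{\lambda\in\Lambda}c_\lambda f(\lambda)$ for certain numbers $c_\lambda$. Since still $\widetilde\varphi(1)=1$, we obtain \eqref{eq:newton} with $N+L$ in place of $N$.
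\end{proof}

Let $X$ be a Banach space with an unconditional basis $(e_n)_{n\geq1}$. Passing to an equivalent norm and normalizing the basis, we may assume that $\|e_n\|=1$ and that the diagonal operator given by any bounded complex sequence $(d_n)_n$ has norm $\sup_n|d_n|$. We say that a tuple $n_1<\cdots<n_N$ is \textit{good} if the operator that maps $e_{n_j}$ to $e_{n_{j-1}}$ for $2\leq j\leq N$, and all other basis vectors to $0$, has norm at most $2$. In $\ell_p$ and in $c_0$ every tuple is good. In general, good tuples are provided by the Ramsey argument of Brunel and Sucheston \cite{BrSu}.

\begin{lemma}\label{lem:ramsey}
Every infinite subset of $\NN$ contains good tuples of every length.
\end{lemma}

\begin{proof}
Let $N\geq2$. Any indices $m_1<\cdots<m_{N-1}$ define a norm $\|\sum_j\alpha_je_{m_j}\|$ on $\CC^{N-1}$, which lies between the $\ell_\infty$-norm and the $\ell_1$-norm. By the Arzel\`a--Ascoli theorem, these norms can be divided into finitely many classes such that two norms in the same class differ at most by a factor $2$. By Ramsey's theorem, the given set contains indices $n_1<\cdots<n_N$ such that $(n_1,\ldots,n_{N-1})$ and $(n_2,\ldots,n_N)$ define norms in the same class. As the coordinate projections are contractions, this tuple is good.
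\end{proof}

Compact perturbations of diagonal operators were used by de la Rosa, Frerick, Grivaux and Peris \cite{RFGP} to show that such a space $X$ supports a frequently hypercyclic operator. We obtain operators of this kind with prescribed spectrum.

\begin{proposition}\label{prop:constr}
Let $X$ be an infinite-dimensional Banach space with an unconditional basis. Let $K\subset\CC$ be a non-empty compact set, and let $E\subset K\cap\TT$ be such that every component of $K$ contains an accumulation point of $E$. Then there is an operator $T$ on $X$ with $\sigma(T)=K$ whose admissible eigenvectors with eigenvalues in $E$ span a dense subspace. One can take $T=D+R$, where $D$ is diagonal and $R$ is compact and of arbitrarily small norm.
\end{proposition}

\begin{proof}
Let $X_0=\{0\}$ and $X_n=\lspan\{e_1,\ldots,e_n\}$. We partition $\NN$ into the infinite sets $M_k=\{2^k(2m+1):m\geq0\}$, $k\geq0$, and we note that $\min M_k>k$. Let $(\varepsilon_k)_{k\geq1}$ be a summable sequence of positive numbers, and let $(i_k)_{k\geq1}$ be a sequence with $1\leq i_k\leq k$ that takes every value in $\NN$ infinitely often. At step $k$ we will define $Te_n$ for all $n\in M_k$, in such a way that
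\begin{equation}\label{eq:triang}
Te_n\in d_ne_n+X_{n-1}\quad\text{with some }d_n\in K.
\end{equation}
At step $0$ we put $Te_n=d_ne_n$ for $n\in M_0$, where $(d_n)_{n\in M_0}$ is dense in $K$.

Let $k\geq1$, and write $i=i_k$ and $\varepsilon=\varepsilon_k$. Since $\{1,\ldots,k\}\subset M_0\cup\cdots\cup M_{k-1}$, the map $T$ is already defined on $X_i$. We apply Lemma \ref{lem:newton} to $\mu_0=d_i$ and to the set $E\setminus\{d_1,\ldots,d_i\}$, which has the same accumulation points as $E$. This gives $\mu_1,\ldots,\mu_N$, $\Lambda$ and $(c_\lambda)_{\lambda\in\Lambda}$. We choose a good tuple $n_1<\cdots<n_N$ in $M_k$, put $n_0=i$, and define
\begin{equation}\label{eq:block}
Te_{n_j}=\mu_je_{n_j}+\varepsilon e_{n_{j-1}},\quad1\leq j\leq N.
\end{equation}
For $\lambda\in\Lambda$ let
$$
u_\lambda=\sum_{j=0}^NP_j(\lambda)e_{n_j}.
$$
We have $P_0=1$, $\varepsilon P_{j+1}(\lambda)=(\lambda-\mu_j)P_j(\lambda)$ and $P_{N+1}(\lambda)=0$. It follows that
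$$
(T-\lambda)u_\lambda=Te_i-d_ie_i\in X_{i-1}.
$$
Since $\lambda\notin\{d_1,\ldots,d_{i-1}\}$, the map $T-\lambda$ is a bijection of $X_{i-1}$. Hence there is a vector $w_\lambda\in u_\lambda+X_{i-1}$ with $Tw_\lambda=\lambda w_\lambda$. It is non-zero because its $i$th coordinate is $1$. By \eqref{eq:newton} we have $\|e_i-\sum_\lambda c_\lambda u_\lambda\|<\varepsilon$, and therefore
\begin{equation}\label{eq:dist}
\dist\big(e_i,\,X_{i-1}+\lspan\{w_\lambda:\lambda\in\Lambda\}\big)<\varepsilon_k.
\end{equation}

Next we attach a Jordan chain to each $w_\lambda$. We split $\{n\in M_k:n>n_N\}$ into infinite sets, one for each $\lambda\in\Lambda$. Given $\lambda$, repeated use of Lemma \ref{lem:ramsey} provides an increasing sequence $(m_j)_{j\geq1}$ in the corresponding set such that the tuples $(m_j)_{2^s\leq j<2^{s+1}}$, $s\geq0$, are good. We put $f_0=w_\lambda/\|w_\lambda\|\in X_{n_N}$, $f_j=e_{m_j}$ for $j\geq1$, and $\delta=\varepsilon/\card\Lambda$, and we define
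\begin{equation}\label{eq:jordan}
Tf_j=\lambda f_j+\frac{\delta}{\sqrt j}f_{j-1},\quad j\geq1.
\end{equation}
The vectors $v_j=\delta^{-j}\sqrt{j!}\,f_j$, $j\geq0$, then satisfy \eqref{eq:chain}, since $\|v_j\|^{1/j}\leq\sqrt j/\delta$. For the indices $n\in M_k$ that have not been used we put $Te_n=d_1e_n$. This completes step $k$, and \eqref{eq:triang} holds for all $n\in M_k$.

We now show that $T$ extends to an operator on $X$. Let $D$ be the diagonal operator given by $(d_n)_n$. At step $k$, formula \eqref{eq:block} contributes to $T-D$ a finite rank operator of norm at most $3\varepsilon_k$. Indeed, it is $\varepsilon_k$ times the sum of the shift on a good tuple and a rank one operator of norm $1$. For the same reason, and since diagonal operators have norm equal to the supremum of the moduli of their entries, the indices $2^s\leq j<2^{s+1}$ in \eqref{eq:jordan} contribute a finite rank operator of norm at most $3\delta2^{-s/2}$. The norms of all the contributions of step $k$ thus add up to at most
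$$
3\varepsilon_k+3\varepsilon_k\sum_{s\geq0}2^{-s/2}\leq14\varepsilon_k.
$$
Hence $T=D+R$, where $R$ is compact and $\|R\|\leq14\sum_k\varepsilon_k$. This bound can be made as small as we wish.

The vectors $w_\lambda$ from the various steps are admissible eigenvectors with eigenvalues in $E$. Let $Y$ be their closed linear span. If $X_{i-1}\subset Y$, then \eqref{eq:dist} shows that $\dist(e_i,Y)<\varepsilon_k$ for the infinitely many $k$ with $i_k=i$, so that $X_i\subset Y$. By induction, $Y=X$.

Finally we determine the spectrum. The numbers $d_n$, $n\in M_0$, are eigenvalues of $T$, so that $K\subset\sigma(T)$. If $\zeta\notin K$, then $D-\zeta$ is invertible, and hence $T-\zeta$ is a Fredholm operator of index $0$. By \eqref{eq:triang} it maps each $X_n$ onto itself, so its range is dense. It is therefore surjective, and then also injective. Thus $\sigma(T)=K$.
\end{proof}

The case $X=\ell_2$ of the following theorem answers Shkarin's question.

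\begin{theorem}\label{thm:main}
Let $X$ be an infinite-dimensional Banach space with an unconditional basis, and let $K\subset\CC$ be a non-empty compact set. Then the following assertions are equivalent:
\begin{enumerate}[label={\rm(\alph*)}]
\item $K$ is the spectrum of a frequently hypercyclic operator on $X$;
\item $K$ is the spectrum of an upper frequently hypercyclic operator on $X$;
\item $K$ is the spectrum of a reiteratively hypercyclic operator on some Banach space;
\item every component of $K$ contains an accumulation point of $K\cap\TT$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) follow from the definitions, and (c)$\Rightarrow$(d) is Corollary \ref{cor:nec}. If (d) holds, then Proposition \ref{prop:constr} with $E=K\cap\TT$ provides an operator on $X$ with spectrum $K$, and this operator is frequently hypercyclic by Theorem \ref{thm:crit}.
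\end{proof}

The freedom in the choice of $E$ also settles the case of \textit{chaotic} operators, that is, of hypercyclic operators with a dense set of periodic points. Here the necessity part is a standard argument, compare \cite[Chapter 5]{GrPe11}.

\begin{corollary}\label{cor:chaos}
Let $X$ be an infinite-dimensional Banach space with an unconditional basis. A non-empty compact set $K\subset\CC$ is the spectrum of a chaotic operator on $X$ if and only if every component of $K$ contains an accumulation point of the set $E$ of roots of unity in $K$. In that case the operator can be chosen to be frequently hypercyclic as well.
\end{corollary}

\begin{proof}
Let $T$ be chaotic with spectrum $K$, and let $L$ be a non-empty relatively clopen subset of $K$. The operator $T_L$ from the proof of Corollary \ref{cor:nec} is chaotic, and its periodic points are sums of eigenvectors with eigenvalues in $L\cap E$. If $L\cap E$ were finite, then some power $T_L^n$, $n\geq1$, would be the identity, which is impossible for a hypercyclic operator. So the condition follows from Lemma \ref{lem:clopen}.

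Conversely, if the condition holds, then the operator given by Proposition \ref{prop:constr} for this set $E$ has a dense set of periodic points, and it is frequently hypercyclic by Theorem \ref{thm:crit}.
\end{proof}

\begin{remark}
Let $(\lambda_k)_{k\geq1}$ be any sequence of distinct points of $\TT$ that converges to $1$. By Theorem \ref{thm:main}, the union of segments
$$
K=[0,1]\cup\bigcup_{k\geq1}[0,\lambda_k]
$$
is the spectrum of a frequently hypercyclic operator on each of the spaces $\ell_p$, $1\leq p<\infty$, and $c_0$. In contrast, no finite union of these segments is the spectrum of a reiteratively hypercyclic operator on any Banach space. If no $\lambda_k$ is a root of unity, then $K$ is not the spectrum of a chaotic operator.
\end{remark}

\end{document}
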